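\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tf}{T_{\mathrm{fwd}}}
\newcommand{\Tr}{T_{\mathrm{rev}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

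\begin{document}

\title[The optimal cost of linear response estimation]{The optimal cost of linear response estimation in computational statistical physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of simulation steps needed to estimate the linear response of a steady state with root mean square error $\eps$, in the worst case over all Markov dynamics, in any dimension, with a prescribed relaxation rate. The answer depends on whether the dynamics can be run backward in time. If it cannot, which is the general situation out of equilibrium, every algorithm needs of the order of $\tau(\eps)\eps^{-2}$ steps, where $\tau(\eps)$ is the time at which the response can be truncated. This bound covers adaptive algorithms which choose the initial conditions, the noise and the forcing, and martingale product estimators attain it. If time can be reversed, as for Langevin dynamics at equilibrium, a branching version of these estimators needs only $\eps^{-2}$ steps, like a static average, when correlations decay exponentially or as $t^{-a}$ with $a>2$. It needs $\eps^{-a/(a-1)}$ steps when $1<a<2$. These rates are also optimal, and no estimator based on ordinary trajectories, such as the Green--Kubo estimator, can reach them. For $t^{-3/2}$ long-time tails, the cost drops from $\eps^{-4}$ to $\eps^{-3}$.
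\end{abstract}

\maketitle

\section{Introduction}

Let $\pi^\eta$ be the invariant probability measure of the stochastic dynamics
\begin{equation}\label{eq:sde}
dy_t=\big(b(y_t)+\eta F(y_t)\big)\,dt+\sigma(y_t)\,dW_t ,
\end{equation}
and write $\pi=\pi^0$. This work is concerned with the amount of simulation that is needed to compute the linear response of an observable $f$,
\begin{equation}\label{eq:lin}
\Lin(f)=\frac{d}{d\eta}\Big|_{\eta=0}\pi^\eta(f).
\end{equation}
The main examples are the transport coefficients of molecular systems, which are often computed with the Langevin dynamics (written here for unit masses)
\begin{equation}\label{eq:langevin}
dq_t=p_t\,dt,\qquad dp_t=\big(-\nabla V(q_t)+\eta F(q_t)\big)\,dt-\gamma p_t\,dt+\sqrt{2\gamma/\beta}\,dW_t .
\end{equation}
A static average $\pi(f)$ is obtained with error $\eps$ from $\eps^{-2}$ samples. A linear response is the time integral of a correlation function. It is harder to obtain because the correlation decays with the time lag, while the statistical error on it does not. We refer to the reviews \cite{Stoltz,Review} for this long-standing difficulty.

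The variance of the Green--Kubo estimator grows linearly with the integration time. Centered likelihood ratio estimators \cite{GO,PSW1}, and the martingale product (MP) estimators of Plech\'a\v{c}, Stoltz and Wang \cite{PSW2} which generalize them, have a bounded variance. Each realization must however be integrated up to the time $\tau(\eps)$ beyond which the correlation contributes less than $\eps$, so that the cost is still at least $\tau(\eps)\eps^{-2}$. The factor $\tau(\eps)$ is logarithmic for exponentially mixing systems. It is of order $\eps^{-2}$ for the $t^{-3/2}$ long-time tails of three-dimensional fluids \cite{AW}.

Many variance reduction techniques have been proposed. They include control variates built from approximate solutions of a Poisson equation \cite{PSV,PSSV}, dynamical reweighting \cite{GSV}, and couplings, which rely on some form of contraction (see \cite{Review}). To our knowledge, it was not known whether a general method can remove the factor $\tau(\eps)$, and no lower bound beyond $\eps^{-2}$ was available for algorithms which are free to act on the dynamics.

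Our aim is to determine the best possible cost. We only prescribe the rate of relaxation, and require bounds which are uniform in everything else, in particular in the dimension. The following orders of magnitude are proved with matching upper and lower bounds.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|ccc}
Decay of correlations & $\rme^{-\lambda t}$ & $t^{-a}$, $a>2$ & $t^{-a}$, $1<a<2$\\ \hline
Post-processing of trajectories & $\eps^{-2}\log(1/\eps)$ & $\eps^{-2-1/(a-1)}$ & $\eps^{-2-1/(a-1)}$\\
All algorithms, forward in time & $\eps^{-2}\log(1/\eps)$ & $\eps^{-2-1/(a-1)}$ & $\eps^{-2-1/(a-1)}$\\
All algorithms, with time reversal & $\eps^{-2}$ & $\eps^{-2}$ & $\eps^{-1-1/(a-1)}$
\end{tabular}
\end{center}
The second line concerns general non-equilibrium steady states, whose time reversal is unknown. It says that MP estimators are optimal: no combination of forcing, coupling, tangent dynamics, splitting or learned control variates improves on them by more than a constant in the worst case. The third line applies to \eqref{eq:langevin}, where time is reversed by flipping momenta. It is attained by a \emph{branching} MP estimator. The lower bounds in the first and third lines already hold for free Langevin dynamics with a friction matrix. At equilibrium, branching is therefore provably better than every estimator of Green--Kubo, Einstein or likelihood ratio type.

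Several ingredients come from other fields. Averaging the two factors of a correlation separately, given an intermediate configuration, is the multilevel idea of L\"uscher and Weisz \cite{LW} in lattice gauge theory. Meyer \cite{Meyer} applied it to two-point functions and predicted the square root gain which appears in Corollary~\ref{cor:lag}. Bidirectional estimators on graphs exploit a related mechanism, and lower bounds under various query models are known there \cite{LBGS,BJTWY}. We allocate samples as in multilevel Monte Carlo \cite{Giles}. The rates in the first line are the classical ones of spectral density estimation (see for instance \cite{Samarov}); the additional point here is that the full state and the noise are observed. The main new construction is the one behind the second line. It uses a random relabeling of states, as in \cite{Shoup}, to reduce the problem to a partially observed chain which can be restarted from past states, a setting also studied in \cite{ABGS}.

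Let us emphasize that the lower bounds are worst-case statements. They show that a faster method has to use information other than relaxation rates. In particular, the systems used for the second line are smooth discrete time chains, but the derivatives of their drifts are not uniformly bounded. Also, $\Lin(f)$ always refers to the dynamics which is simulated. The time-step bias is a separate matter, treated for MP estimators in \cite{PSW2}.

The paper is organized as follows. Section~\ref{sec:setting} defines the cost of an algorithm and states the main theorem. Section~\ref{sec:branching} constructs the branching estimator and proves its optimality. The lower bound for forward algorithms is proved in Section~\ref{sec:forward}, and the comparison with the Green--Kubo method is made in Section~\ref{sec:GK}. Some technical results are postponed to Appendices~\ref{app:estimates} and~\ref{app:torus}.

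\section{Linear response and its computational cost}\label{sec:setting}

We describe the class of dynamics in Section~\ref{sec:models} and the time reversal of Langevin dynamics in Section~\ref{sec:reversal}. The main result is stated in Section~\ref{sec:cost}.

\subsection{Linear response of stochastic dynamics}\label{sec:models}

A \emph{model} consists of an observable $f$ and of a Markov chain, with invariant probability measure $\pi$, equipped with martingale increments:
\[
y^{n+1}=\Phi(y^n,G^n),\qquad \Delta z^n=\zeta(y^n,G^n),\qquad \bE\{\zeta(y,G^0)\}=0\ \text{ for all } y.
\]
The $G^n$ are independent standard Gaussian vectors, or Brownian paths on $[0,1]$. If the perturbation replaces $G^n$ by $G^n+\eta u(y^n)$, then $\Delta z^n=u(y^n)^\T G^n$. For \eqref{eq:sde} observed at integer times, with $\sigma u=F$, one has $\Delta z^n=\int_n^{n+1}u(y_t)^\T dW_t$. One step may also stand for $1/h$ steps of an integrator with time step $h$.

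We work with the stationary chain indexed by $n\in\mathbb{Z}$, and set
\begin{equation}\label{eq:R}
R(n)=\bE\{f(y^{n+1})\Delta z^0\},\qquad \Lin(f)=\sum_{n\geq0}R(n).
\end{equation}
This is the likelihood ratio formula for \eqref{eq:lin}, see \cite{GO,PSW1,PSW2}. We take it as the definition of $\Lin(f)$.

Let $P$ be the evolution operator, $P^*$ its adjoint on $L^2(\pi)$, and $\Pi f=f-\pi(f)$. We write $\|\cdot\|_q$ for $L^q$ norms, and $\|P\|_{L^2_0}$ for the operator norm on functions of $L^2(\pi)$ with mean zero. The conjugate response is $\varphi(y)=\bE\{\Delta z^{-1}\,|\,y^0=y\}$. By the Markov property, for $j,k\geq0$,
\begin{equation}\label{eq:split}
P^{*k}\varphi(y^0)=\bE\{\Delta z^{-k-1}\,|\,y^0\},\qquad
R(j+k)=\bE\{f(y^j)\Delta z^{-k-1}\}=\int (P^j\Pi f)(P^{*k}\varphi)\,d\pi .
\end{equation}

We consider an exponential and an algebraic relaxation profile $\rho$, with the associated truncation times:
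\[
\begin{array}{llll}
\text{(E)}& \rho(n)=\rme^{-\lambda n},&\lambda>0,& \tau(\eps)=\log(1/\eps),\\[2pt]
\text{(A)}& \rho(n)=(1+n)^{-a/2},& a>1,& \tau(\eps)=\eps^{-1/(a-1)}.
\end{array}
\]

\begin{assumption}\label{ass}
It holds $\|\Delta z^0\|_4\leq1$ and, for all $n\geq0$,
\[
\|P^n\Pi f\|_4\leq\rho(n),\qquad \|P^{*n}\varphi\|_4\leq\rho(n).
\]
\end{assumption}

We denote by $\cC(\rho)$ the class of all models, on any state space, which satisfy this assumption. By \eqref{eq:split}, $|R(n)|\leq\rho(\lfloor n/2\rfloor)\rho(\lceil n/2\rceil)$, so that correlations decay as $\rme^{-\lambda n}$ or $n^{-a}$. Throughout, $\eps$ is sufficiently small, and $c,C$ are positive constants which depend only on $\lambda$ or $a$. The symbol $\asymp$ denotes equality up to such constants.

Interpolation between $L^2$ and $L^\infty$ gives
\begin{equation}\label{eq:interp}
\|P^n\Pi\|_{L^4\to L^4},\ \|P^{*n}\Pi\|_{L^4\to L^4}\leq\big(2\|P^n\|_{L^2_0}\big)^{1/2}.
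\end{equation}
Hence an estimate $\|P^n\|_{L^2_0}\leq K\rme^{-2\lambda n}$, as provided by hypocoercivity \cite{DMS}, implies Assumption~\ref{ass} in case (E) for all $f$ and $\Delta z^0$ in $L^4$, after multiplying them by constants.

\subsection{Langevin dynamics and time reversal}\label{sec:reversal}

For the stationary solution of \eqref{eq:langevin} with $\eta=0$, the processes $(q_t,p_t)$ and $(q_{-t},-p_{-t})$ have the same law \cite{LRS}. Moreover, the martingale increment is a function of the path:
\[
\Delta z^{n}=\frac{\beta}{2\gamma}\int_n^{n+1}F(q_t)^\T\big(dp_t+\nabla V(q_t)\,dt+\gamma p_t\,dt\big).
\]
The past given $y^0=(q,p)$ can therefore be sampled at the price of a forward step. One runs the dynamics from $(q,-p)$, which gives a path $(\widetilde q_t,\widetilde p_t)_{0\leq t\leq1}$ with increment $\Delta\widetilde z$, and sets
\[
y^{-1}=(\widetilde q_1,-\widetilde p_1),\qquad \Delta z^{-1}=\Delta\widetilde z-\beta\int_0^1F(\widetilde q_t)^\T\widetilde p_t\,dt .
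\]
Metropolized splitting schemes, whose substeps are reversible up to momentum reversal \cite{LRS}, are reversed in the same way by applying the substeps in the opposite order. For a general drift, the reversed dynamics involves the unknown density of $\pi$.

\begin{example}[Free Langevin chains]\label{ex:free}
For $V=0$, $\beta=1$, a constant force $F$ and a friction matrix $\Gamma$, a splitting scheme for the momenta reads
\begin{equation}\label{eq:free}
p^{n+1}=Ap^n+\eta F+(\Id-A^2)^{1/2}G^n,\qquad A=\rme^{-\Gamma}.
\end{equation}
We allow any symmetric matrix $0\leq A<\Id$. For $\eta=0$, the chain is reversible with respect to $\pi=\cN(0,\Id)$. Moreover $u=(\Id-A^2)^{-1/2}F$ and $P^{*n}\varphi=F^\T A^np$, so that $|u|^2=\sum_{n\geq0}|A^nF|^2$. For $f(p)=\theta^\T p$, one has $R(n)=\theta^\T A^nF$, and $\Lin(f)$ is a mobility.

Suppose for instance that $-\Gamma$ is the Laplacian of a three-dimensional periodic lattice, restricted to zero total momentum, and that $F=\theta$ is the projection of a single-site vector. The decay of the heat kernel then gives case (A) with $a=3/2$, uniformly in the size of the system.
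\end{example}

\subsection{The cost of an algorithm}\label{sec:cost}

An algorithm is told $\rho$ and the spaces in which $y$ and $G$ take their values. It learns about the model through the following operations, each of which has cost one:
\begin{itemize}
\item[(O1)] draw a new sample from $\pi$;
\item[(O2)] for any chosen $(y,G)$, evaluate $\Phi(y,G)$, $\zeta(y,G)$ and $f(y)$, with all their derivatives which exist;
\item[(O3)] for any chosen $y$, draw a new sample of $(y^{-1},\Delta z^{-1})$ given $y^0=y$.
\end{itemize}
It may be randomized and adaptive, and all other computations are free. It is a \emph{forward algorithm} if it only uses (O1) and (O2). Since $y$ and $G$ are arbitrary, a forward algorithm can simulate the perturbed dynamics, couple or clone trajectories, and integrate tangent or adjoint equations.

An algorithm has \emph{accuracy} $\eps$ if its output $\cE$ satisfies $\bE\{|\cE-\Lin(f)|^2\}\leq\eps^2$ for every model in $\cC(\rho)$. Let $\Tr(\eps)$ be the smallest $T$ such that some algorithm using at most $T$ operations has accuracy $\eps$. Let $\Tf(\eps)$ be the same quantity for forward algorithms.

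\begin{theorem}[Optimal cost of linear response estimation]\label{thm:main}
In cases {\rm(E)} and {\rm(A)},
\[
\Tf(\eps)\asymp\frac{\tau(\eps)}{\eps^2},\qquad\qquad
\Tr(\eps)\asymp\begin{cases}\eps^{-2}&\text{in case {\rm(E)}, or if } a>2,\\ \eps^{-a/(a-1)}&\text{if } 1<a<2.\end{cases}
\]
\end{theorem}

The theorem follows from Proposition~\ref{prop:MP} and Theorems~\ref{thm:upper}, \ref{thm:revlower} and~\ref{thm:fwdlower}. At the boundary value $a=2$, we only obtain $c\eps^{-2}\leq\Tr(\eps)\leq C\eps^{-2}\log^2(1/\eps)$.

All lower bounds use the standard reduction to a test between two signs $s=\pm1$.

\begin{lemma}\label{lem:test}
Let $\cM_+,\cM_-$ be random models such that, with probability at least $0.99$, the model $\cM_s$ belongs to $\cC(\rho)$ and satisfies $s\,\Lin(f)\geq4\eps$. If the laws of the output of an algorithm on $\cM_+$ and $\cM_-$ are within total variation distance $1/2$, then the algorithm does not have accuracy $\eps$.
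\end{lemma}

\begin{proof}
Otherwise, by Chebyshev's inequality, the output on $\cM_s$ has sign $s$ with probability at least $0.99-1/16>3/4$.
\end{proof}

Multiplying $f$ and $\zeta$ by constants does not change the available information, and $\tau(c\eps)\asymp\tau(\eps)$. When applying the lemma, it is therefore enough to check Assumption~\ref{ass} up to a constant factor, and to have $s\,\Lin(f)\geq c\eps$. We control total variation by Pinsker's bound $\sqrt{\mathrm{KL}/2}$, where $\mathrm{KL}$ is the relative entropy.

\section{Branching martingale product estimators}\label{sec:branching}

We first bound the cost of MP estimators in Section~\ref{sec:MP}. The branching estimator is constructed in Section~\ref{sec:construction}, analyzed in Section~\ref{sec:analysis}, and shown to be optimal in Section~\ref{sec:revopt}. We repeatedly use the following consequence of Burkholder's inequality for martingale differences $d_i$:
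\begin{equation}\label{eq:burk}
\Big\|\sum_i d_i\Big\|_4\leq C\Big(\sum_i\|d_i\|_4^2\Big)^{1/2}.
\end{equation}

\subsection{Cost of martingale product estimators}\label{sec:MP}

We use the estimator of \cite{PSW1,PSW2}, with a burn-in period and with an independent stationary trajectory $\widetilde y$ for the centering:
\[
\cE^{\mathrm{MP}}_N=\frac1N\sum_{n=N}^{2N-1}\big(f(y^n)-f(\widetilde y^{\,n})\big)\,z^{2N},\qquad z^{2N}=\sum_{k=0}^{2N-1}\Delta z^k .
\]

\begin{proposition}\label{prop:MP}
For a suitable power of two $N\asymp\tau(\eps)$, the average of $C\eps^{-2}$ independent copies of $\cE^{\mathrm{MP}}_N$ has accuracy $\eps$. Hence $\Tf(\eps)\leq C\tau(\eps)\eps^{-2}$.
\end{proposition}

\begin{proof}
Since $\bE\{f(y^n)z^{2N}\}=\sum_{j<n}R(j)$, the bias is at most $\sum_{j\geq N}|R(j)|$. This is less than $\eps/2$ for $N\geq C\tau(\eps)$. By Lemma~\ref{lem:moment} and \eqref{eq:burk}, the sum over $n$ and $z^{2N}$ both have $L^4$ norm at most $C\sqrt N$. The second moment of $\cE^{\mathrm{MP}}_N$ is therefore at most $C$.
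\end{proof}

\subsection{Construction of the branching estimator}\label{sec:construction}

\subsubsection{Products of averages.}
Let $U$ be a function of the future $(y^n)_{n\geq0}$, and $Z$ a function of the past increments $(\Delta z^{n})_{n<0}$ with $\bE Z=0$. Draw a root $y^0\sim\pi$. From this root, run $J$ independent trajectories forward and $J$ independent trajectories backward, and let $\overline U$ and $\overline Z$ be the corresponding averages of $U$ and $Z$. Let $\overline U'$ be an independent copy of $\overline U$, with its own root, and define
\[
\cE(U,Z,J)=\big(\overline U-\overline U'\big)\overline Z .
\]

\begin{lemma}\label{lem:branch}
Let $v>0$ and $J=\lceil1/v\rceil$. Assume that
\[
\|U-\bE U\|_4+\|Z\|_4\leq C,\qquad \big\|\bE\{U|y^0\}-\bE U\big\|_4+\big\|\bE\{Z|y^0\}\big\|_4\leq C\sqrt v .
\]
Then $\cE(U,Z,J)$ has expectation $\bE\{UZ\}$ and second moment at most $Cv^2$.
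\end{lemma}

\begin{proof}
The past and the future are independent given $y^0$. Hence $\bE\{\overline U\,\overline Z\}=\bE\{UZ\}$, while $\bE\{\overline U'\overline Z\}=0$. By \eqref{eq:burk}, $\|\overline U-\bE\{U|y^0\}\|_4\leq CJ^{-1/2}$, so that $\|\overline U-\bE U\|_4\leq C\sqrt v$. Similarly $\|\overline Z\|_4\leq C\sqrt v$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

Thus multiplying the cost by $1/v$ divides the variance by $1/v^2$. This requires both factors to be far in time from the root, which is not the case for $\cE_N^{\mathrm{MP}}$.

\subsubsection{Dyadic decomposition of the linear response.}
For $n=1,2,4,\dots$, define
\[
U_n=\frac1{\sqrt n}\sum_{j=n}^{2n-1}f(y^j),\qquad
Z_n=\frac1{\sqrt n}\left(\sum_{k=n}^{3n-1}\Delta z^{-k-1}+\frac12\sum_{k=3n}^{4n-1}\Delta z^{-k-1}\right),\qquad v_n=n\rho(n)^2 .
\]
The sequence $v_n$ is bounded and tends to zero. Until the end of Section~\ref{sec:analysis}, $n$ and $N$ range over powers of two.

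\begin{lemma}\label{lem:dyadic}
The pair $(U_n,Z_n)$ satisfies the assumptions of Lemma~\ref{lem:branch} with $v=v_n$, and
\begin{equation}\label{eq:dyadic}
\Big|\Lin(f)-R(0)-R(1)-\sum_{n<N}\bE\{U_nZ_n\}\Big|\leq Cv_N .
\end{equation}
\end{lemma}

\begin{proof}
The $L^4$ bounds follow from Lemma~\ref{lem:moment} and \eqref{eq:burk}. By Assumption~\ref{ass} and \eqref{eq:split}, the centered conditional expectations have norm at most $3\sqrt n\,\rho(n)$. Next, let
\[
\Theta_n=\frac1n\sum_{j=n}^{2n-1}\sum_{k\geq n}R(j+k).
\]
Then $\Theta_1=\Lin(f)-R(0)-R(1)$ and $|\Theta_N|\leq\sum_{k\geq2N}|R(k)|\leq Cv_N$. Splitting the range $2n\leq j<4n$ in two halves gives
\[
\Theta_{2n}=\frac1{2n}\sum_{j=n}^{2n-1}\Big(\sum_{k\geq3n}R(j+k)+\sum_{k\geq4n}R(j+k)\Big).
\]
By \eqref{eq:split}, $\Theta_n-\Theta_{2n}=\bE\{U_nZ_n\}$, and \eqref{eq:dyadic} follows by summation.
\end{proof}

Let $N$ be the first power of two for which the right hand side of \eqref{eq:dyadic} is at most $\eps/2$. For a sufficiently large constant $C_1$, set
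\[
S=\sum_{n<N}n\rho(n)=\sum_{n<N}\sqrt{nv_n},\qquad J_n=\lceil 1/v_n\rceil,\qquad K_n=\big\lceil C_1\eps^{-2}S\,v_n^{3/2}n^{-1/2}\big\rceil .
\]
The \emph{branching MP estimator} is the sum of the following independent terms:
\begin{itemize}
\item the average of $\lceil C_1\eps^{-2}\rceil$ copies of $\cE(f(y^0),\Delta z^{-1}+\Delta z^{-2},1)$, which estimates $R(0)+R(1)$;
\item for each $n<N$, the average of $K_n$ copies of $\cE(U_n,Z_n,J_n)$.
\end{itemize}

\subsection{Variance and cost of the branching estimator}\label{sec:analysis}

\begin{theorem}[Cost of the branching MP estimator]\label{thm:upper}
The branching MP estimator has accuracy $\eps$ and cost at most $CS^2\eps^{-2}$. This is at most $C\eps^{-2}$ in case {\rm(E)} or if $a>2$, at most $C\eps^{-2}\log^2(1/\eps)$ if $a=2$, and at most $C\eps^{-a/(a-1)}$ if $1<a<2$.
\end{theorem}

\begin{proof}
The bias is at most $\eps/2$. By Lemmas~\ref{lem:branch} and~\ref{lem:dyadic}, the variance is at most
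\[
\frac{C\eps^2}{C_1}+C\sum_{n<N}\frac{v_n^2}{K_n}\leq\frac{C\eps^2}{C_1}\Big(1+\frac1S\sum_{n<N}\sqrt{nv_n}\Big)\leq\frac{\eps^2}2 .
\]
One copy of $\cE(U_n,Z_n,J_n)$ costs at most $Cn/v_n$. The minimality of $N$ gives $v_n\geq c\eps$ for $n<N$, so that $n/v_n\leq C\eps^{-2}nv_n$. The total cost is therefore bounded by
\[
C\eps^{-2}+C\sum_{n<N}\frac{nK_n}{v_n}\leq C\eps^{-2}\Big(1+S\sum_{n<N}\sqrt{nv_n}+\sum_{n<N}nv_n\Big)\leq CS^2\eps^{-2}.
\]
The sum $S$ is bounded in case (E) and if $a>2$. In case (A), $N\asymp\tau(\eps)$. Hence $S\leq C\log(1/\eps)$ if $a=2$, and $S^2\leq CN^{2-a}\leq C\eps^{-(2-a)/(a-1)}$ if $a<2$.
\end{proof}

\subsection{Optimality of the branching estimator}\label{sec:revopt}

\begin{theorem}[Lower bound with time reversal]\label{thm:revlower}
In all cases $\Tr(\eps)\geq c\eps^{-2}$. If $1<a<2$, then $\Tr(\eps)\geq c\eps^{-a/(a-1)}$. Both bounds already hold for the chains \eqref{eq:free} on $\R^2$.
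\end{theorem}

\begin{proof}
Take $m=1$ for the first bound and $m=\lceil\tau(\eps)\rceil$ for the second one. Set
\[
r=1-\frac1m,\qquad A=\mathrm{diag}(r,0),\qquad F=(\rho(m),0)^\T,\qquad \delta=\frac{\eps}{m\rho(m)} .
\]
In both cases $\delta$ is small, $\delta\leq C\rho(m)$, and $\rho(m)r^n\leq C\rho(n)$ for all $n\geq0$. Divide $\R$ into $K$ intervals of equal Gaussian mass, and let $i(p_2)$ be the index of the interval containing $p_2$. Consider the observable
\[
f(p)=\mathbf 1_{\{p_1>0\}}B_{i(p_2)},
\]
where $B_1,\dots,B_K$ are independent signs with mean $s\delta$. For $K$ large, their average $\overline B$ satisfies $\delta/2\leq s\overline B\leq2\delta$ with probability at least $0.99$.

We have $|u|^2\leq m\rho(m)^2\leq C$ and $P^{*n}\varphi=\rho(m)r^np_1$. For $n\geq1$,
\[
P^n\Pi f(p)=\overline B\,\Big(\bP\big\{r^np_1+\sqrt{1-r^{2n}}\,G_1>0\big\}-\tfrac12\Big),
\]
whose $L^4$ norm is at most $C|\overline B|r^n$. On the above event, Assumption~\ref{ass} thus holds up to a constant. Moreover, by \eqref{eq:split},
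\[
s\,\Lin(f)=s\overline B\,m\rho(m)\,\bE\{\max(G_1,0)\}\geq c\eps .
\]
The dynamics does not depend on $s$, and each operation involves at most two of the $B_i$. By the chain rule, the relative entropy between the two outputs after $T$ operations is at most $CT\delta^2$. Lemma~\ref{lem:test} gives $T\geq c\delta^{-2}=c\,m^2\rho(m)^2\eps^{-2}$, which is the claim.
\end{proof}

\section{Optimality of martingale product estimators out of equilibrium}\label{sec:forward}

We construct two dynamics with opposite linear responses of order $\eps$, which differ in any forward experiment only by a signal of order $\eps/\sqrt{\tau(\eps)}$ per step. The signal must not be amplified by a strong forcing, and we achieve this in Section~\ref{sec:hidden} by storing the forcing in a phase. It must not be amplified by cloning and selecting trajectories either. This follows in Section~\ref{sec:explore} from a conditionally Gaussian structure. Finally, the algorithm must not be able to read the phase, which is ensured in Section~\ref{sec:conclusion} by a random relabeling of the states.

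\subsection{A Gaussian chain with hidden variables}\label{sec:hidden}

Fix an integer $m\geq2$, $r\in(0,1)$ and $\delta>0$ with $m\delta^2\leq1/2$, and set
\[
\omega=m^{-1/2},\qquad w_j=\delta m^{-1/2}r^{m-j}\quad(1\leq j\leq m),\qquad \kappa=\delta^2m^{1/2}r^{m-1}.
\]
Note that $|w|\leq\delta$ and $\kappa\leq1/2$. The \emph{hidden chain} $X^n=(\xi^n,Y^n)\in\mathbb C^m\times\R$ is driven by independent symmetric signs $x^n$, which we call inputs:
\begin{equation}\label{eq:hidden}
\left\{\begin{aligned}
\xi_1^{n+1}&=s\delta\,\rme^{\rmi\omega x^n}+g_1^n,\\
\xi_j^{n+1}&=r\,\rme^{\rmi\omega x^n}\xi_{j-1}^n+\sqrt{1-r^2}\,g_j^n,\qquad 2\leq j\leq m,\\
Y^{n+1}&=\textstyle\sum_{j=1}^m w_j\,\mathrm{Im}\,\xi_j^{n+1}+g_0^n .
\end{aligned}\right.
\end{equation}
Here $g_0^n\in\R$ and $g_j^n\in\mathbb C=\R^2$ are independent standard Gaussian variables. We take $f=\sin Y$ and $\Delta z^n=x^n$.

The initial condition is forgotten after $m$ steps, so that $\|P^m\|_{L^2_0}=0$. Write $S_j=x^{-1}+\dots+x^{-j}$. Conditionally on the inputs, the stationary state satisfies
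\begin{equation}\label{eq:cond}
\begin{aligned}
\xi^0&\sim\cN(\mu,\Id),&\mu_j&=s\delta r^{j-1}\rme^{\rmi\omega S_j},\\
Y^0&\sim\cN(s\kappa\psi,1+|w|^2),\qquad&\psi&=\frac1m\sum_{j=1}^m\sin(\omega S_j)\in[-1,1].
\end{aligned}
\end{equation}
The mean of $Y^0$ is thus at most $\kappa$ in absolute value, whatever the inputs. The next lemma shows that the linear response is larger by a factor $\sqrt m$.

\begin{lemma}\label{lem:hidden}
The hidden chain has the following properties, with absolute constants.
\begin{itemize}
\item[(i)] $s\,\Lin(f)\geq c\kappa\sqrt m$. If $\kappa\leq1/m$, then also $sR(m-1)\geq c\kappa m^{-3/2}$.
\item[(ii)] $\|P^n\Pi f\|_4\leq C\delta r^n$ for $n\geq1$, and $\|P^{*n}\varphi\|_4\leq C\delta r^n$ for $n\geq0$.
\item[(iii)] $P$ is compact on $L^2(\pi)$, and $\|P\|_{L^2_0}\leq r+\rme^{4m\delta^2}-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:cond}, $R(k)=\rme^{-(1+|w|^2)/2}\,\bE\{x^{-k-1}\sin(s\kappa\psi)\}$, which vanishes for $k\geq m$. The expectation $\bE\{x^{-k-1}\sin(\omega S_j)\}$ is zero for $k\geq j$. For $k<j\leq m$, it equals $\sin\omega\,(\cos\omega)^{j-1}\geq\omega/4$. Hence
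\[
\bE\{S_m\psi\}\geq\frac{\sqrt m}8,\qquad \bE\{x^{-m}\psi\}\geq\frac{m^{-3/2}}4 .
\]
Both claims follow from $|\sin(\kappa\psi)-\kappa\psi|\leq\kappa^3/6$ and $\bE|S_m|\leq\sqrt m$.

(ii) Both functions vanish for $n\geq m$, so let $n<m$. For $n\geq1$, given $X^0$ and all inputs, $Y^n$ is Gaussian with mean
\[
L=\bE\{Y^n\,|\,\text{inputs}\}+r^n\sum_{j>n}w_j\,\mathrm{Im}\Big(\rme^{\rmi\omega(x^0+\dots+x^{n-1})}(\xi^0_{j-n}-\mu_{j-n})\Big).
\]
The conditional expectation of $\sin Y^n$ is at most $|L|$ in absolute value. The first term of $L$ is bounded by $\kappa\leq\delta r^n$. The second one is a centered Gaussian variable with variance at most $\delta^2r^{2n}$. This gives the first estimate.

For the second estimate, condition on all inputs except $x^{-n-1}$, and let $\mu^\pm$ be the two possible values of $\mu$. They differ only for $j>n$, so that
\[
D:=|\mu^+-\mu^-|\leq2\omega\sqrt m\,\delta r^n=2\delta r^n .
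\]
The conditional mean of $x^{-n-1}$ given in addition $X^0$ is $\tanh(\ell/2)$, where $\ell$ is the log-likelihood ratio of $\cN(\mu^+,\Id)$ and $\cN(\mu^-,\Id)$ evaluated at $\xi^0$. Given all inputs, $\ell\sim\cN(\pm D^2/2,D^2)$. Therefore $\|P^{*n}\varphi\|_4\leq\|\ell\|_4\leq CD$, by \eqref{eq:split} and Jensen's inequality.

(iii) The noises $g_0^n$ do not affect $\xi$, so it suffices to consider $\bE\{h_0(\xi^0)h_1(\xi^1)\}$ for functions $h_0,h_1$ with mean zero and norm one in $L^2(\pi)$. We condition on the finitely many relevant inputs. The pair $(\xi^0,\xi^1)$ is then Gaussian, with identity marginal covariances and a cross-covariance of norm $r$. By the Hermite expansion (Mehler's formula), the conditional covariance of $h_0(\xi^0)$ and $h_1(\xi^1)$ is a compact bilinear form, bounded by $r$ times the product of the conditional standard deviations. Its expectation is thus at most $r$.

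The remaining term is the expected product of the conditional means, a form of finite rank. The square of each conditional mean is bounded by the $\chi^2$ divergence of $\cN(\mu,\Id)$ from the stationary law of $\xi$. By convexity, this divergence is at most $\max_{\mu'}\rme^{|\mu-\mu'|^2}-1\leq\rme^{4m\delta^2}-1$, where $\mu'$ ranges over the possible means in \eqref{eq:cond}.
\end{proof}

\subsection{Information gathered by branching trajectories}\label{sec:explore}

An \emph{exploration} of the hidden chain builds a forest, one vertex at a time. A move creates either a root, whose state is drawn from $\pi$, or a child of an existing vertex. In the latter case the explorer chooses the parent and the input $x$, and the new state is given by \eqref{eq:hidden} with new Gaussian variables. The explorer observes only the component $Y$ of each state. It may be randomized and adaptive.

\begin{lemma}\label{lem:explore}
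For any exploration with $T$ moves, the relative entropy between the laws of its output for $s=1$ and $s=-1$ is at most $2T\kappa^2$.
\end{lemma}

\begin{proof}
Generate each root by first drawing its $m$ past inputs. By convexity of the relative entropy, we may condition on these inputs and on the internal randomness of the explorer, since their law does not depend on $s$.

For a fixed forest with fixed inputs, the vector of observations has law $\cN(sM,\Sigma)$, where $M$ and $\Sigma$ do not depend on $s$. We have $|M_t|\leq\kappa$ by \eqref{eq:cond}, and $\Sigma\geq\Id$ because of the noises $g_0$. Let $k_t$ be the relative entropy between the two conditional laws of the $t$-th observation given the previous ones. These laws are Gaussian with the same variance, and the difference of their means does not depend on the observed values. Hence $k_t$ depends only on the first $t$ moves, and
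\begin{equation}\label{eq:kt}
\sum_{t=1}^Tk_t=2M^\T\Sigma^{-1}M\leq2T\kappa^2 .
\end{equation}

For an adaptive explorer, the first $t$ moves are functions of the first $t-1$ observations. The conditional law of the $t$-th observation is thus the one associated with the forest built so far. By the chain rule, the relative entropy is the expectation of $\sum_tk_t$ over the random forest, and \eqref{eq:kt} holds for every forest.
\end{proof}

\subsection{Lower bound for forward algorithms}\label{sec:conclusion}

We realize the hidden chain by an Euler--Maruyama scheme with unit time step on a flat two-dimensional torus, perturbed by a constant force along the first axis:
\begin{equation}\label{eq:EM}
y^{n+1}=y^n+b(y^n)+G^n,\qquad \Delta z^n=G_1^n .
\end{equation}
In the following statement, which is proved in Appendix~\ref{app:torus}, $\widehat P$ and $\widehat R$ refer to the hidden chain.

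\begin{proposition}\label{prop:torus}
Fix $m,r,\delta$ as above, an integer $T$ and $\vartheta>0$. There exist random models $\cM_\pm$ of the form \eqref{eq:EM} on a common torus, with $b,f\in C^\infty$ and $|f|\leq1$, which have the following properties.
\begin{itemize}
\item[(i)] With probability at least $0.99$, and for an absolute constant $C$,
\begin{gather*}
\big|R(n)-\bE|G_1|\,\widehat R(n)\big|\leq\vartheta\quad(0\leq n\leq m),\qquad \|P^2\|_{L^2_0}\leq\|\widehat P\|_{L^2_0}+\vartheta,\\
\|P^n\Pi f\|_4+\|P^{*n}\varphi\|_4\leq C\delta r^{n-1}\quad(1\leq n\leq m),\qquad\|P^{m+1}\|_{L^2_0}\leq\vartheta .
\end{gather*}
\item[(ii)] For every forward algorithm with cost $T$, there is an exploration with at most $2T$ moves whose output, for both values of $s$, is within total variation distance $0.01$ of the output of the algorithm on $\cM_s$.
\end{itemize}
\end{proposition}

\begin{theorem}[Lower bound without time reversal]\label{thm:fwdlower}
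In cases {\rm(E)} and {\rm(A)}, $\Tf(\eps)\geq c\,\tau(\eps)\eps^{-2}$. The bound already holds for smooth chains \eqref{eq:EM}, with a constant perturbing force and $|f|\leq1$. In case {\rm(E)}, one may further require $\|P^n\|_{L^2_0}\leq\rme^{-\lambda(n-1)}$ for all $n$.
\end{theorem}

\begin{proof}
Choose
\[
\text{(E):}\quad m=\Big\lfloor\frac{\log(1/\eps)}{6\lambda}\Big\rfloor,\ \ r=\rme^{-3\lambda};\qquad\qquad
\text{(A):}\quad m=\lceil\tau(\eps)\rceil,\ \ r=1-\frac1m .
\]
Define $\delta$ by $m\delta^2r^{m-1}=\eps$, so that $\kappa=\eps/\sqrt m$. In case (E), $m\delta^2\leq\sqrt\eps$. In case (A), $m\delta^2\leq3\eps$, which gives $\delta\leq C\rho(m)$. In both cases $m\asymp\tau(\eps)$, and $\delta r^{n-1}\leq C\rho(n)$ for $n\geq1$.

Apply Proposition~\ref{prop:torus} with $T=\lfloor1/(10\kappa^2)\rfloor$ and $\vartheta$ small. On the event in (i), Assumption~\ref{ass} holds up to a constant for $n\leq m$. It extends to all $n$ with the same constant as soon as $\sqrt{2\vartheta}\leq\rho(m+1)$, by \eqref{eq:interp} and the inequality $\rho(j)\rho(k)\leq\rho(j+k)$. Moreover $\sum_{n>m}|R(n)|\leq Cm\vartheta$. For $\vartheta$ small enough, Lemma~\ref{lem:hidden}(i) therefore gives
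\[
s\,\Lin(f)\geq c\kappa\sqrt m=c\eps .
\]
In case (E), Lemma~\ref{lem:hidden}(iii) also gives $\|P^2\|_{L^2_0}\leq\rme^{-2\lambda}$ for $\eps$ and $\vartheta$ small.

By Proposition~\ref{prop:torus}(ii) and Lemma~\ref{lem:explore}, the outputs on $\cM_+$ and $\cM_-$ of any forward algorithm with cost $T$ are within total variation distance $0.02+\sqrt{2T\kappa^2}<1/2$. Since $T\asymp m\eps^{-2}$, Lemma~\ref{lem:test} concludes the proof.
\end{proof}

For exponentially mixing systems, time reversal gains a logarithmic factor on $\Lin(f)$. The gain is exponential in the time lag when the response function itself has to be resolved.

\begin{corollary}[Cost of the response function]\label{cor:lag}
In case {\rm(E)}, consider the estimation of $R(n)$ with root mean square error $n^{-3}\rme^{-\lambda n}$, uniformly on $\cC(\rho)$. As $n\to\infty$, the optimal cost of forward algorithms is $\rme^{2\lambda n+O(\log n)}$. With time reversal, it is at most $\rme^{\lambda n+O(\log n)}$.
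\end{corollary}

\begin{proof}
Averaging independent copies of $(f(y^{n+1})-f(\widetilde y^{\,0}))\Delta z^0$ gives the forward upper bound. With time reversal, apply Lemma~\ref{lem:branch} to $U=f(y^{\lceil n/2\rceil})$, $Z=\Delta z^{-\lfloor n/2\rfloor-1}$ and $v=\rme^{-\lambda n}$, and average $Cn^6$ copies.

For the lower bound, repeat the previous proof with $m=n+1$, $r=\rme^{-\lambda}$ and $m\delta^2=1/2$. Then $\kappa=\rme^{-\lambda n}/(2\sqrt m)$, and Lemma~\ref{lem:hidden}(i) gives $sR(n)\geq cn^{-2}\rme^{-\lambda n}$. Lemma~\ref{lem:test}, with $R(n)$ in place of $\Lin(f)$, shows that the cost is at least $c\kappa^{-2}$.
\end{proof}

\section{Comparison with the Green--Kubo method}\label{sec:GK}

Green--Kubo, Einstein and likelihood ratio estimators, with any choice of time origins, windows or fitting procedures, are functions of independent stationary trajectories. We show in this section that no such function competes with the branching estimator, even for the mobility of the equilibrium systems of Example~\ref{ex:free}.

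\begin{theorem}[Lower bound for estimators based on trajectories]\label{thm:traj}
Consider the chains \eqref{eq:free} with observables $f(p)=\theta^\T p$. Let $\cE$ be a possibly randomized function of $\theta$, of $F$, and of independent stationary trajectories $(p^n,G^n,\Delta z^n)$ with prescribed lengths adding up to $T$. If $\cE$ has root mean square error at most $\eps$ for all such models in $\cC(\rho)$, in all dimensions, then $T\geq c\,\tau(\eps)\eps^{-2}$.
\end{theorem}

This bound is attained by the estimator of Proposition~\ref{prop:MP}.

\begin{proof}
We first construct the models. Let $\alpha_0=\rme^{-\lambda}$ in case (E) and $\alpha_0=1/2$ in case (A), and define
\[
h_\alpha(t)=\left(\frac{\sqrt{1-\alpha^2}}{1-\alpha\rme^{-\rmi t}},\ 1,\ \frac1{\sqrt{1-\alpha^2}}\right)^\T\in\mathbb C^3 .
\]
For each $t$, the three components are linearly independent functions of $\alpha\in(0,\alpha_0)$. Indeed, after multiplication by $\sqrt{1-\alpha^2}$, they become a non-constant rational function, a function which is not rational, and a constant. By compactness, there is a finite set $\mathcal A\subset(0,\alpha_0)$ such that
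\begin{equation}\label{eq:mask}
\sum_{\alpha\in\mathcal A}h_\alpha(t)h_\alpha(t)^*\geq c\,\Id\qquad\text{for all }t\in[0,2\pi].
\end{equation}

Let $m$, $(\alpha_i,\nu_i)$ and $c_n=\sum_i\nu_i\alpha_i^n$ be given by Lemma~\ref{lem:sequence}. The state space is a direct sum of blocks $\R^d$. On each block, $A=\alpha\,\Id$, and $\theta,F$ are multiples $\theta'e_1,F'e_1$ of the first basis vector. There is one block for each of the triples
\[
(\alpha,\theta',F')=\big(\alpha_i,\ s\,\mathrm{sign}(\nu_i)|\nu_i|^{1/2},\ |\nu_i|^{1/2}\big),\qquad\text{and}\qquad(\alpha,1,0),\ (\alpha,0,1)\ \text{ for }\alpha\in\mathcal A .
\]
Then $|A^n\theta|+|A^nF|\leq C\rho(n)$ and $|u|\leq C$, so that Assumption~\ref{ass} holds up to a constant. Moreover $\theta^\T A^nF=sc_n$, so that $s\,\Lin(f)\geq\eps/2$.

We next bound the information contained in the stationary Gaussian sequence
\[
\mathcal V^n=\big(\theta^\T p^{n+1},\ \theta^\T G^n\,;\ F^\T p^{n+1},\ F^\T G^n,\ \Delta z^n\big),
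\]
observed along each trajectory from $n=-1$ on. Let $\Sigma_s$ be the covariance matrix of all these variables. The block $(\alpha,0,1)$ contributes $h_\alpha h_\alpha^*$ to the spectral density of the last three components. The block $(\alpha,1,0)$ contributes the upper left $2\times2$ corner of this matrix to that of the first two. Since the blocks are independent, \eqref{eq:mask} gives $\Sigma_s\geq c\,\Id$.

Only the covariances between the first two and the last three components depend on $s$. At lag $k$, those which do not vanish are
\[
\theta^\T A^kF,\qquad\theta^\T A^k(\Id-A^2)^{1/2}F,\qquad\text{and, for $k=0$ only,}\quad\theta^\T(\Id-A^2)^{-1/2}F .
\]
The Taylor coefficients of $(1-x)^{1/2}$ are absolutely summable, and the $j$-th coefficient of $(1-x)^{-1/2}$ is at most $(1+j)^{-1/2}$. By Lemma~\ref{lem:sequence}, the first two quantities are therefore bounded by $C\eps m^{-1}\rme^{-k/m}$, and the third one by $C\eps m^{-1/2}$. With $\Delta=\Sigma_+-\Sigma_-$, the relative entropy between the two laws of $\mathcal V$ is at most
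\begin{equation}\label{eq:KLV}
\tfrac12\,\mathrm{tr}\big(\Sigma_+^{-1}\Delta\,\Sigma_-^{-1}\Delta\big)\leq C\,\mathrm{tr}(\Delta^2)\leq CT\eps^2/m .
\end{equation}

It remains to hide the other coordinates. Since $c_0=0$, the Gram matrix of $(\theta,F)$ does not depend on $s$. We apply to the model an isometry chosen uniformly among those which map $(\theta,F)$ to a fixed pair of vectors. Given $\mathcal V$ and the scalar products between the vectors $p^n,G^n$, the law of the rotated data then does not depend on $s$.

For each block, let $H$ be the $d\times k$ matrix whose columns are the components in this block of the vectors $p^{-1},G^{-1},G^0,\dots$ of all trajectories. Its entries are independent standard Gaussian variables, and $k$ does not depend on $d$. The above scalar products are functions of the matrices $H^\T H$, and these functions do not depend on $s$. The variables $\mathcal V$ are functions of the first rows of the matrices $H$.

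Given $H^\T H$, the first row of $H$ is distributed as $(H^\T H/d)^{1/2}\Xi$, where $\Xi$ consists of $k$ coordinates of a uniform point on the sphere of radius $\sqrt d$ in $\R^d$. As $d\to\infty$, $H^\T H/d\to\Id$, and $\Xi$ converges to $\cN(0,\Id)$ in total variation \cite{DF}. The first rows are thus asymptotically independent of the matrices $H^\T H$, in total variation. By \eqref{eq:KLV}, the distance between the two laws of the data is at most $C(T\eps^2/m)^{1/2}+o(1)$ as $d\to\infty$. Since $m\asymp\tau(\eps)$, Lemma~\ref{lem:test} concludes the proof.
\end{proof}

\appendix

\section{Some useful estimates}\label{app:estimates}

The first estimate is a special case of an inequality of Peligrad, Utev and Wu \cite{PUW}. We include a short proof.

\begin{lemma}\label{lem:moment}
Under Assumption~\ref{ass}, $\big\|\sum_{k=0}^{n-1}\Pi f(y^k)\big\|_4\leq C\sqrt n$ for every $n=2^L$.
\end{lemma}

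\begin{proof}
For $0\leq l\leq L$, let $g_l=\sum_{k<2^l}P^k\Pi f$ and $\mathcal S_l=\sum_{i<n2^{-l}}g_l(y^{i2^l})$. Then $\mathcal S_0$ is the sum to be bounded, and $\mathcal S_L=g_L(y^0)$. Since $g_{l+1}=g_l+P^{2^l}g_l$,
\[
\mathcal S_l-\mathcal S_{l+1}=\sum_{i<n2^{-l-1}}\Big(g_l\big(y^{(2i+1)2^l}\big)-P^{2^l}g_l\big(y^{2i\,2^l}\big)\Big)
\]
is a sum of martingale differences. By \eqref{eq:burk},
\[
\|\mathcal S_0\|_4\leq C\sqrt n\sum_{l\leq L}2^{-l/2}\|g_l\|_4\leq C\sqrt n\sum_{k\geq0}\frac{\rho(k)}{\sqrt{1+k}},
\]
and the last series converges in both cases (E) and (A).
\end{proof}

\begin{lemma}\label{lem:sequence}
There exist $m\asymp\tau(\eps)$ and finitely many $\alpha_i\in(0,1)$, $\nu_i\in\R$ such that the sequence $c_n=\sum_i\nu_i\alpha_i^n$ satisfies
\[
c_0=0,\qquad\sum_{n\geq0}c_n\geq\frac\eps2,\qquad|c_n|\leq\frac{C\eps}m\,\rme^{-n/m},\qquad\sum_i|\nu_i|\alpha_i^{2n}\leq C\rho(n)^2\quad(n\geq0).
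\]
\end{lemma}

\begin{proof}
With $\alpha_0$ as in Section~\ref{sec:GK}, we take $c_n=\eps m^{-1}(\bP\{\Lambda>n\}-\alpha_0^n)$, where $\Lambda\geq1$ is an integer valued random variable such that $\bE\Lambda\geq m$ and $\bP\{\Lambda>n\}\leq C\rme^{-n/m}$. The first three properties then hold for $m$ large.

In case (A), let $m=\lceil\tau(\eps)\rceil$ and $\bP\{\Lambda>n\}=(1-1/m)^n$. The last property follows from $\eps/m\leq C\rho(m)^2$.

In case (E), let $\alpha_i=\rme^{-\lambda}(m+i)/(2m)$ for $1\leq i\leq m$. Let $\Lambda$ be the sum of $m$ independent variables $\Lambda_i\geq1$ with $\bP\{\Lambda_i>n\}=\alpha_i^n$. For $m$ large, $\bE\,\rme^{\Lambda/m}\leq(1+C/m)^m\leq C$, which gives the tail bound. A partial fraction decomposition of the generating function $\sum_n\bP\{\Lambda>n\}x^n=(1-\bE\,x^\Lambda)/(1-x)$ gives
\[
\bP\{\Lambda>n\}=\sum_{i=1}^m\alpha_i^n\prod_{\substack{1\leq k\leq m\\ k\neq i}}\frac{1-\alpha_k}{\alpha_i-\alpha_k}.
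\]
The sum of the absolute values of these coefficients is at most
\[
\sum_{i=1}^m\frac{(2m\rme^\lambda)^{m-1}}{(i-1)!\,(m-i)!}=\frac{(4m\rme^\lambda)^{m-1}}{(m-1)!}\leq(4\rme^{1+\lambda})^m .
\]
The last property follows by choosing the largest $m$ such that $(4\rme^{1+\lambda})^m\leq1/\eps$.
\end{proof}

\section{Realization of the hidden chain on a torus}\label{app:torus}

We prove Proposition~\ref{prop:torus} by successive approximations. All parameters below are chosen equal for the two values of $s$. We keep track of the finitely many quantities
\begin{equation}\label{eq:list}
R(n),\quad\|P^n\Pi f\|_4,\quad\|P^{*n}\varphi\|_4\quad(0\leq n\leq m),\qquad\|P^n\|_{L^2_0}\quad(1\leq n\leq m+1).
\end{equation}

\subsection*{Reduction to finitely many states}
The invariant measure $\pi$ of the hidden chain is a finite mixture of non-degenerate Gaussian measures. The successive conditional distribution functions of the coordinates, starting with $Y$, map it to the uniform measure on a cube. Pulling back the dyadic cubes of side $2^{-k}$ gives nested partitions into $Q=2^{k(2m+1)}$ cells of equal mass, which generate the Borel $\sigma$-field. We call these cells \emph{types}, and denote by $E_k$ the conditional expectation given the type.

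Let $f_k$ be the conditional expectation of $\sin Y$ given the dyadic quantile interval of order $k$ which contains $Y$. It is a function of the type. It is also a function of $Y$ which does not depend on $s$, since the law of $Y$ does not depend on $s$ by \eqref{eq:cond} and the symmetry of the inputs.

Let $\mathsf p_x(X,X')>0$ be the density with respect to $\pi$ of the transition \eqref{eq:hidden} with input $x$, and let $\mathsf p_x^k$ be its average over products of cells. These kernels define a chain on the types with uniform invariant measure. Its evolution operator is $E_kPE_k$, and its conjugate response is $E_k\varphi$. As $k\to\infty$, $E_k\to\Id$ strongly in $L^2$ and $L^4$, and $f_k\to f$ in $L^4$. Since $P$ is compact, $E_kPE_k\to P$ in operator norm on $L^2(\pi)$. The quantities \eqref{eq:list} therefore converge to those of the hidden chain.

Moreover $\mathsf p_x^k\to\mathsf p_x$ in $L^1(\pi\otimes\pi)$ by martingale convergence. The invariance of $\pi$ gives $\int\mathsf p_x(X,\cdot)\,\pi(dX)\leq2$, and similarly for $\mathsf p_x^k$. In a fixed forest with at most $2T$ vertices and fixed inputs, each vertex thus has a law bounded by $2^{2T}\pi$. Replacing the kernels one edge at a time shows that the joint law of the vertices converges in total variation. There are finitely many such forests. By summing over them, the outputs of any exploration which observes $f_k$ are, for the two chains, within a distance which tends to zero uniformly in the explorer. We fix $k$ large.

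\subsection*{Random labels}
Assign the labels $\ell\in\{1,\dots,QN\}$ to types uniformly at random, with exactly $N$ labels for each type. Write $f_k(\ell)$ for the value of $f_k$ on the type of $\ell$. For every label $\ell$, input $x$ and index $i\in\{1,\dots,K\}$, draw independently a table entry $\mathsf T(\ell,x,i)$ as follows: draw a type according to $\mathsf p_x^k$, starting from the type of $\ell$, and then a uniform label of this type. A \emph{look-up} at $(\ell,x,i)$ returns $\ell'=\mathsf T(\ell,x,i)$ and $f_k(\ell')$.

We claim that $T$ adaptive look-ups can be simulated by an exploration of the chain of types with at most $2T$ moves, up to an error $CT^2/N$ in total variation. Repeated look-ups are answered from memory. Condition on the previous answers and on the types of the labels met so far, of which there are at most $2T$. The likelihood of the answers depends only on these types, so the assignment of the other labels is still uniform. This has two consequences.
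\begin{itemize}
\item If $\ell$ has not been met, the law of its type is within distance $2T/N$ of the uniform law. The explorer creates a root.
\item The type of a new entry is distributed according to $\mathsf p_x^k$, and the explorer creates a child. The label of this entry has already been met with probability at most $2T/N$. Otherwise it is uniform among the labels not yet met, whatever its type, so that the explorer can draw it by itself.
\end{itemize}
This proves the claim, for every $K$, with an explorer which does not depend on $s$. We fix $N$ large.

\subsection*{The Euler--Maruyama chain}
Consider the torus $(\R/QNL\mathbb Z)\times(\R/L\mathbb Z)$ and the points $o_\ell=(\ell L,0)$. Each point of the torus has a unique representative $y=o_\ell+g$ with $g\in[-L/2,L/2)^2$. Let $i(g_2)$ be the index of the interval containing $g_2$, among $K$ intervals of equal Gaussian mass. Define
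\[
\mathsf J(y)=\mathsf T\big(\ell,\mathrm{sign}\,g_1,i(g_2)\big),\qquad b(y)=o_{\mathsf J(y)}-y,\qquad f(y)=f_k(\mathsf J(y)).
\]
For the chain \eqref{eq:EM}, the labels $\ell^n=\mathsf J(y^n)$ satisfy $y^{n+1}=o_{\ell^n}+G^n$. They form a finite Markov chain, and
\[
\ell^{n+1}=\mathsf T\big(\ell^n,\mathrm{sign}\,G_1^n,i(G_2^n)\big)\qquad\text{whenever }|G^n|_\infty<L/2 .
\]
Denote by $P_\circ$ and $\varphi_\circ$ its evolution operator and conjugate response.

Let $K,L\to\infty$. By the law of large numbers, $P_\circ$ converges in probability to the transition matrix of the ideal chain which draws a sign $x$, a type according to $\mathsf p_x^k$, and a uniform label of this type. Similarly, $\bE\{G_1^0\mathbf 1_{\{\ell^1=\ell'\}}\,|\,\ell^0=\ell\}$ converges to $\bE|G_1|$ times the corresponding expression for the ideal chain, with $x^0$ in place of $G_1^0$. The ideal chain has positive transition probabilities, a uniform invariant measure, and the same quantities \eqref{eq:list} as the chain of types. Hence the invariant measure of $(\ell^n)$ converges to the uniform one. Its quantities \eqref{eq:list} converge to those of the chain of types, up to the factor $\bE|G_1|$ in $R$ and $\varphi$.

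The chains $(y^n)$ and $(\ell^n)$ have the same $R(n)$ and the same $\|P^n\Pi f\|_4$. Since $y^{n+1}=o_{\ell^n}+G^n$, Jensen's inequality also gives, for $n\geq0$,
\[
\|P^{n+1}\|_{L^2_0}\leq\|P_\circ^{\,n}\|_{L^2_0},\qquad\|P^{*(n+1)}\varphi\|_4\leq\|P_\circ^{*n}\varphi_\circ\|_4 .
\]
Together with Lemma~\ref{lem:hidden}(ii), this proves part (i) of the proposition, with strict inequalities, for these piecewise smooth $b$ and $f$.

\subsection*{Smoothing}
The functions $b$ and $f$ are smooth inside finitely many rectangles, which do not depend on the table. We multiply both by a deterministic smooth function $\chi$ with values in $[0,1]$, which vanishes near the edges of the rectangles and equals $1$ outside a set of small measure.

The transition density of \eqref{eq:EM} is bounded above and below by positive constants independent of $b$, and it is modified only for starting points in this small set. As the measure of the set tends to zero, the transition density therefore converges in every $L^q$ with $q<\infty$. By Doeblin's contraction, so does the invariant density, which satisfies the same two-sided bounds. Hence $\varphi$ and the quantities \eqref{eq:list} converge. Since there are finitely many tables, a single $\chi$ preserves (i).

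It remains to prove (ii). In a neighborhood of any point $y$, the functions $\chi b$ and $\chi f$ are determined by $\mathsf J(y)$ and $f_k(\mathsf J(y))$. An operation (O2), including all derivatives, is thus answered with one look-up. With high probability, the invariant measure is arbitrarily close in total variation to the law of $o_\ell+G$ with $\ell$ uniform, so that (O1) can be simulated without any look-up. The errors made in the four steps add up to less than $0.01$ when $k$, then $N$, then $K$ and $L$, and finally $\chi$ are suitably chosen. \qed

\end{document}
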